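\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of the Sharp Core-Set Bound for Containment under Homothetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandenberg and K\"onig showed that containment under homothetics in $\R^d$ admits $\eps$-core-sets of size $\lceil d/(1+\eps)\rceil+1$, and that for $\eps<1$ symmetry of the container does not lead to a better bound. We give a short proof whose only outside ingredient is Helly's Theorem. The upper bound comes from a single Minkowski sum, and the lower bound from intersecting a box with a hyperplane. We also identify the dimensions in which the bound is sharp for symmetric containers.
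\end{abstract}

\section{Introduction}

The smallest Euclidean ball around a point set is approximately determined by a few of the points, and their number depends only on the required accuracy \cite{BC,BHI}. Such subsets are called core-sets. Brandenberg and K\"onig \cite{BK} studied how large they must be when the ball is replaced by an arbitrary \emph{container}, that is, a compact convex set with the origin in its interior.

\begin{problem}[Containment under homothetics]
Given a non-empty compact set $P\subset\R^d$ and a container $C\subset\R^d$, determine
\[
R(P,C):=\min\{\rho\ge 0 : P\subset c+\rho C \text{ for some } c\in\R^d\}.
\]
\end{problem}

For $\eps\ge0$, a non-empty set $S\subset P$ is an \emph{$\eps$-core-set} of $P$ if $R(P,C)\le(1+\eps)R(S,C)$. This note gives a simpler proof of the main result of \cite{BK}, which is Theorem~1.2 there.

\begin{theorem}[Sharp size of core-sets]\label{main}
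Let $d\ge1$, $\eps\ge0$ and $k=\lceil d/(1+\eps)\rceil$.
\begin{enumerate}
\item[(a)] For every container $C\subset\R^d$, every non-empty compact $P\subset\R^d$ has an $\eps$-core-set of at most $k+1$ points.
\item[(b)] If $\eps<1$ and $d>\frac{1+\eps}{1-\eps}$, there are a simplex $P\subset\R^d$ and a $0$-symmetric container $C$ such that no subset of $P$ with at most $k$ points is an $\eps$-core-set.
\end{enumerate}
\end{theorem}

Thus for each $\eps<1$ the bound is attained by a symmetric container in all sufficiently large dimensions. The statement in \cite{BK} does not mention a condition on $d$, but nothing is lost by imposing it: in every dimension with $2\le d\le\frac{1+\eps}{1-\eps}$ the conclusion of (b) is false, and for $d=1$ it is trivial (Remark~\ref{range}).

The proof of (a) in \cite{BK} reduces to a simplex by Helly's Theorem and then removes one vertex at a time. Each step rests on an inclusion between a multiple of the simplex, centered at its centroid, and the Minkowski sum of its facets. Later work \cite{BHMT,BT1} reuses this step. We keep the reduction and the use of Minkowski sums, but put the origin at one of the points. The core-set then appears at once among $d$ explicit candidates, with no induction, centroid or affine independence.

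The closest precedent for this argument is due to Bryant, Huber, Moulton and Tupper \cite{BHMT}. They use $A\cup B\subset A+B$, valid when $0\in A\cap B$, to show that the radius is subadditive on intersecting sets. Lemma~\ref{cyclic} is a version for multiple covers, in the manner of Shearer's inequality \cite{CGFS}. It can also be deduced from the structure theory of Bryant and Tupper \cite{BT1,BT2}, which links the radius to fractionally subadditive set functions. Our contribution to (a) is the direct proof of the lemma and the observation that it gives the sharp core-set bound in one step.

For (b) we use the example of \cite{BK}, a simplex $T$ with the container $T\cap(-T)$. There the radii of the faces of $T$ are computed from explicit centers in two cases, together with a general optimality criterion. We replace this by one estimate, which applies directly to arbitrary finite subsets of $T$, whether or not they consist of vertices.

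Section~2 fixes notation and recalls the reduction to $d+1$ points. Section~3 proves the two parts of Theorem~\ref{main}.

\section{Geometric Preliminaries}

\subsection{Notation}

We write $A+B=\{a+b: a\in A,\ b\in B\}$ and $\rho A=\{\rho a:a\in A\}$. A container $C$ satisfies $\rho C+\sigma C=(\rho+\sigma)C$ for $\rho,\sigma\ge0$, by convexity. It is \emph{$0$-symmetric} if $C=-C$. The minimum defining $R(P,C)$ exists by compactness, and it does not change when $P$ is translated.

\subsection{Reduction to $d+1$ Points}

Helly's Theorem \cite{DGK} states that a family of compact convex sets in $\R^d$ has a common point if every subfamily of at most $d+1$ members has one. The following consequence is standard (see \cite{DGK} and \cite[Lemma~2.2]{BK}).

\begin{lemma}[Exact core-sets]\label{helly}
For every non-empty compact $P\subset\R^d$ and every container $C$ there are $p_0,\dots,p_d\in P$, not necessarily distinct, with $R(\{p_0,\dots,p_d\},C)=R(P,C)$.
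\end{lemma}

\begin{proof}
Since $C$ contains a ball around $0$, the radius $R(\{p_0,\dots,p_d\},C)$ is continuous in $(p_0,\dots,p_d)$. It therefore attains a maximum $\rho\le R(P,C)$ on $P^{d+1}$. As $p\in c+\rho C$ is equivalent to $c\in p-\rho C$, any $d+1$ of the sets $p-\rho C$, $p\in P$, have a common point. By Helly's Theorem all of them do, so $R(P,C)\le\rho$.
\end{proof}

\section{The Size of $\eps$-Core-Sets}

\subsection{General Containers}

Single out one point, arrange the others in a circle, and join the first point to each window of $k$ consecutive ones.

\begin{lemma}[Cyclic windows]\label{cyclic}
Let $C\subset\R^d$ be a container, $X=\{p_0,\dots,p_n\}\subset\R^d$ and $1\le k\le n$. With $p_{n+i}:=p_i$ for $i\ge1$, put
\[
S_j=\{p_0\}\cup\{p_j,p_{j+1},\dots,p_{j+k-1}\},\qquad j=1,\dots,n.
\]
Then $k\,R(X,C)\le R(S_1,C)+\dots+R(S_n,C)$.
\end{lemma}

\begin{proof}
Translate so that $p_0=0$. Every $p\in X$ lies in at least $k$ of the sets $S_j$. Choosing $p$ from $k$ of these sets and $0$ from all the others shows that $kp\in S_1+\dots+S_n$. Hence, if $S_j\subset c_j+\rho_jC$ with $\rho_j=R(S_j,C)$, then
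\[
kX\subset S_1+\dots+S_n\subset (c_1+\dots+c_n)+(\rho_1+\dots+\rho_n)C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Note that $1\le k\le d$. Apply Lemma~\ref{cyclic} with $n=d$ to the points from Lemma~\ref{helly}. One of the sets $S_j\subset P$, each of which has at most $k+1$ points, satisfies
\[
R(P,C)\le\frac dk\,R(S_j,C)\le(1+\eps)R(S_j,C).\qedhere
\]
\end{proof}

\begin{remark}[Core-radii]
Let $R_k(P,C)$ be the largest radius of a subset of $P$ with at most $k+1$ points. Applied to a subset attaining $R_n(P,C)$, Lemma~\ref{cyclic} gives $R_n(P,C)\le\frac nk R_k(P,C)$ for $1\le k\le n$. This is the inequality of \cite[Theorem~4.1]{BK}.
\end{remark}

\subsection{Symmetric Containers}

Radii are invariant under linear isomorphisms, so we may replace $\R^d$ by the hyperplane $H=\{x\in\R^{d+1}: x_0+\dots+x_d=0\}$. Let
\[
T=\{x\in H: x_i\ge-1\text{ for all } i\},\qquad C=H\cap[-1,1]^{d+1}.
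\]
Then $C$ is a $0$-symmetric container in $H$, and $T$ is a $d$-simplex. Its vertex $v_i$ has $i$-th coordinate $d$ and all other coordinates $-1$.

\begin{lemma}[Subsets of the simplex]\label{box}
We have $R(T,C)\ge d$, while every non-empty finite $S\subset T$ satisfies
\[
R(S,C)\le\rho:=\max\Bigl\{|S|-1,\ \frac{d+1}2\Bigr\}.
\]
\end{lemma}

\begin{proof}
Every $c\in H$ has a coordinate $c_i\le0$, and then the $i$-th coordinate of $v_i-c$ is at least $d$. Thus $R(T,C)\ge d$.

Let $m_i=\max_{x\in S}x_i$ and consider the box
\[
B=\prod_{i=0}^d\,[\,m_i-\rho,\ \rho-1\,].
\]
It is non-empty because $m_i+1\le d+1\le2\rho$. Its upper corner has non-negative coordinate sum because $\rho\ge1$. Its lower corner has non-positive coordinate sum because the numbers $x_i+1$ are non-negative, so that
\begin{equation}\label{sum}
\sum_{i=0}^d(m_i+1)\le\sum_{x\in S}\sum_{i=0}^d(x_i+1)=|S|(d+1)\le(\rho+1)(d+1).
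\end{equation}
Hence $B$ contains a point $c\in H$. For $x\in S$, the bounds $-1\le x_i\le m_i$ give $-\rho\le x_i-c_i\le\rho$ for all $i$. Therefore $S\subset c+\rho C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $P=T$ and $C$ as above. Both $k-1$ and $\frac{d+1}2$ are smaller than $\frac d{1+\eps}$, the first by the choice of $k$ and the second by the hypothesis on $d$. By Lemma~\ref{box}, every non-empty $S\subset T$ with $|S|\le k$ satisfies $(1+\eps)R(S,C)<d\le R(T,C)$.
\end{proof}

The proof of Theorem~\ref{main} is complete. We close with two remarks on its hypotheses.

\begin{remark}[The condition on the dimension]\label{range}
Let $C$ be any $0$-symmetric container. Take $p_0,\dots,p_d$ from Lemma~\ref{helly}, let $c$ be their mean, and put $r=\max_{i,j}R(\{p_i,p_j\},C)$. Then $p_i-p_j\in2rC$, and so
\[
p_i-c=\frac1{d+1}\sum_{j\ne i}(p_i-p_j)\in\frac{2d}{d+1}\,rC .
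\]
This gives Bohnenblust's inequality $R(P,C)\le\frac{2d}{d+1}r$ \cite{Bo}, which is also recalled in \cite{BK}.

If $\eps<1$ and $2\le d\le\frac{1+\eps}{1-\eps}$, then $\frac{2d}{d+1}\le1+\eps$. Two points therefore always suffice, although $k+1\ge3$. An instance is $d=2$, $\eps=\frac12$. For $d=1$ we have $k=1$, and a single point is never a core-set of a non-degenerate segment. So Theorem~\ref{main}(b) and this trivial case cover all pairs $(d,\eps)$ with $\eps<1$ for which the bound is sharp for symmetric containers.
\end{remark}

\begin{remark}[Sharpness without symmetry]
For the container $-T=\{x\in H:x_i\le1\text{ for all }i\}$, the first paragraph of the proof of Lemma~\ref{box} again gives $R(T,-T)\ge d$. Let $\mu\ge0$ be the mean of the $m_i$, and put $c_i=m_i-\mu$. Then $c\in H$ and $S\subset c+\mu(-T)$, while $\mu\le|S|-1$ by \eqref{sum}. Hence for general containers the bound in (a) is sharp for all $d\ge1$ and $\eps\ge0$, as in \cite[Corollary~4.2]{BK}.
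\end{remark}

\end{document}
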